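\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Independence complexes of Kneser graphs]{Homotopy types and top homology of independence complexes of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The faces of $\Ind(\KG(n,k))$ are the intersecting families of $n$-subsets of
$[2n+k]$. Feng computed the rational homology of this complex for $n=3$ and asked
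for its integral homology, its homotopy type and a basis in degree six. We prove,
without computer calculation, that $\Ind(\KG(3,k))$ is homotopy equivalent to a
wedge of $\binom{k+5}{7}+29\binom{k+6}{7}$ spheres $S^6$ and $\binom{k+6}{6}$
spheres $S^9$, and we describe its sixth homology group by Fano planes. The
formula in degree nine extends to every $n\ge3$: the top homology group, in degree
$\frac12\binom{2n}{n}-1$, is free of rank $\binom{2n+k}{2n}$. The wedge of spheres
does not extend: for large $n$ and $k$, a suspension of any prescribed finite
complex is a homotopy retract of $\Ind(\KG(n,k))$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\ge1$ and $k\ge0$. The \emph{Kneser graph} $\KG(n,k)$ is the disjointness
graph on the $n$-subsets of $[2n+k]$. Its independent sets are the intersecting
families, so its \emph{independence complex} $\Ind(\KG(n,k))$ assembles all these
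families into one space. This space is also a Vietoris--Rips complex for the
symmetric-difference metric \cite{FW}.

Barmak \cite{Barmak} showed that $\Ind(\KG(2,k))$ is homotopy equivalent to a
wedge of $\binom{k+3}{3}$ two-spheres. For general $n$, put
$d=\frac12\binom{2n}{n}$. Lew \cite{Lew} proved that $\Ind(\KG(n,k))$ is
$d$-collapsible, so that it has no homology above degree $d-1$. Feng and Wang
\cite{FW} proved that for $n\ge3$ the homology in degree $d-1$ has rank at least
$\binom{2n+k}{2n}$. Recently Feng \cite{Feng} found all rational Betti numbers for
$n=3$, using Jonsson's results on covering complexes \cite{Jonsson} and a machine
computation. He asked four questions \cite[\S7]{Feng}: whether the integral
homology is torsion-free, whether the complex is a wedge of spheres, whether
there is a combinatorial basis in degree six, and what happens for $n\ge4$.

We answer the first three questions. Our main result, Theorem~\ref{thm:main},
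states that for all $k\ge0$
\[
 \Ind(\KG(3,k))\simeq
 \bigvee_{\binom{k+5}{7}+29\binom{k+6}{7}}S^6\ \vee\ \bigvee_{\binom{k+6}{6}}S^9 .
\]
Theorem~\ref{thm:fano} identifies the sixth homology group with an explicit
lattice of integer combinations of Fano planes. The constant $29$ is one less than
the number of Fano planes on seven points.

We also prove two theorems on the fourth question. By Theorem~\ref{thm:top}, the
lower bound of Feng and Wang is always exact:
\[
 \tH_{d-1}\bigl(\Ind(\KG(n,k));\Z\bigr)\cong\Z^{\binom{2n+k}{2n}}
 \qquad(n\ge3,\ k\ge0).
\]
By Theorem~\ref{thm:universal}, for every nonempty finite complex $K$, all large
$n$ and all $k\ge n-3$, an iterated suspension of $K$ is a homotopy retract of
$\Ind(\KG(n,k))$. Thus arbitrary torsion occurs, and these complexes are in
general not wedges of spheres. We do not determine all the homology groups for
$n\ge4$.

\subsection*{Strategy of the proof}
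No computer calculation is used, and we do not rely on the Betti numbers found in
\cite{Feng}.

\emph{The wedge decomposition} (Section~\ref{sec:wedge}). As in \cite{Feng}, we
start from a star cluster in the sense of Barmak. We collapse it to a point. The
remaining cells are the intersecting families with transversal number $n$, and the
quotient splits as a wedge according to their supports.

\emph{The local computations} (Section~\ref{sec:local}). For triples, the supports
have five, six or seven points. On seven points only the Fano planes survive. On
six points we index the triples by the edges of $K_5$, and a short list of graphs
gives the homology. The homotopy type follows in Section~\ref{sec:main}.

\emph{The top homology} (Section~\ref{sec:top}). We represent sets by vectors in
an exterior power, as in the proofs of the two families theorem by Lov\'asz,
Frankl and Kalai \cite{Lovasz,Frankl,Kalai}. Top classes are detected by certain
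facets, and every such facet in a cycle lives on at most $2n$ points.

\emph{Large uniformity} (Section~\ref{sec:large}). We construct a face whose link
retracts onto a prescribed complex, and we complete this face to a cross-polytope.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
Homology has integer coefficients. We write $A+x$ and $A-x$ for adding and
removing one element. A face \emph{occurs} in a chain if its coefficient is
nonzero. The coefficient of a facet (a maximal face) in a cycle depends only on
the homology class of the cycle. The \emph{star cluster} of a simplex is the union
of the closed stars of its vertices. In a flag complex it is contractible
\cite{Barmak}.

\subsection{Intersecting families}
Put $m=2n+k$ and $X^n_m=\Ind(\KG(n,k))$. The complex $X^n_{m}$ is a simplicial
retract of $X^n_{m+1}$ \cite{FW}. For a $2n$-set $S\subseteq[m]$, the $n$-subsets
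of $S$ span the boundary $\Diamond_S\cong S^{d-1}$ of a cross-polytope, where
$d=\frac12\binom{2n}{n}=\binom{2n-1}{n}$.

The \emph{support} $\supp\sigma$ of a family $\sigma$ is the union of its members.
A \emph{transversal} is a set meeting all members, and $\tau(\sigma)$ is the least
size of one. If $\tau(\sigma)=n$, then a transversal of size $n$ is minimal and
therefore lies in the support. Hence, for faces of $X^n_m$,
\begin{equation}\label{eq:support}
 \sigma\subseteq\sigma'\ \text{ and }\ \tau(\sigma)=n
 \quad\Longrightarrow\quad \supp\sigma'=\supp\sigma .
\end{equation}

\subsection{Fano planes}
We regard a Fano plane as the family of its seven lines. A triple which is not a
line, but lies in the support, is disjoint from exactly one line. The lines are
the only transversals of size at most three, so Fano planes are facets of $X^3_m$.

There are $30$ Fano planes on a seven-set. Classically they correspond to the $15$
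points and $15$ planes of $\mathrm{PG}(3,2)$ (see \cite{Conwell}). Two of them
share three lines if they form an incident point--plane pair, no line if they form
a nonincident point--plane pair, and one line otherwise. In particular, the graph
joining two Fano planes with no common line is connected.

\section{The wedge decomposition}\label{sec:wedge}

Let $S$ be a finite set. In the complex of intersecting families of $n$-subsets of
$S$, collapse to a base point all faces $\sigma$ with $\tau(\sigma)<n$ or
$\supp\sigma\ne S$. Call the resulting CW complex $W_n(S)$; it is a point if no
face remains. Let $U\subseteq X^n_m$ be the star cluster of the simplex of all
$n$-sets containing $m$.

\begin{lemma}[Wedge decomposition]\label{lem:wedge}
The quotient map is a homotopy equivalence
\[
 X^n_m\longrightarrow X^n_m/U=\bigvee_{S\subseteq[m-1]}W_n(S).
\]
\end{lemma}

\begin{proof}
The subcomplex $U$ is contractible, and it contains every face whose support
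contains $m$. Any other face $\sigma$ lies in $U$ exactly when some $n$-set
containing $m$ meets all its members, that is, when $\tau(\sigma)<n$. So the cells
of the quotient, apart from the base point, are the intersecting families on
$[m-1]$ with $\tau=n$. By \eqref{eq:support}, incident cells have the same support.
\end{proof}

An intersecting family of $n$-sets with $\tau=n$ has at most $n^n$ members
\cite{EL}. So $W_n(S)$ is a point for large $|S|$, and we obtain the following.

\begin{corollary}
For fixed $n$ and $i$, the $i$th Betti number of $\Ind(\KG(n,k))$ over any field
is given by one polynomial in $k$ for all $k\ge0$.
\end{corollary}

\section{The local computations}\label{sec:local}

In this section $n=3$ and $W=W_3$. Any triple system on at most four points has
$\tau\le2$. On five points, $\tau=3$ forces all ten triples to be present. Thus
$W(S)$ is a point for $|S|\le4$, and $W(S)=S^9$ for $|S|=5$.

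\subsection{Seven or more points}
The next lemma also follows from the classification of maximal intersecting triple
systems by Polcyn and Ruci\'nski \cite{PR}. We give a direct proof.

\begin{lemma}\label{lem:classify}
Let $\sigma$ be an intersecting family of triples with $\tau(\sigma)=3$ and
$|\supp\sigma|\ge7$. Then either $\sigma$ is a Fano plane, or
\begin{equation}\label{eq:kappa}
 \sigma=(\Pi-L)\cup\lambda,\qquad \lambda\subseteq\tbinom{Q}{3},
 \qquad Q=\supp\Pi\setminus L,
\end{equation}
for a unique Fano plane $\Pi$ and a unique line $L$ of $\Pi$. Every family
\eqref{eq:kappa} is intersecting and has $\tau=3$.
\end{lemma}

\begin{proof}
Fix a member $A=\{1,2,3\}$, and let $\{i,j,h\}=A$. Let $G_i$ be the graph of pairs
$e$ outside $A$ with $e+i\in\sigma$. It is nonempty, since $A-i$ is not a
transversal. Edges of different $G_i$ meet. If $\{j,h,z\}\in\sigma$ with
$z\notin A$, then $z$ lies on all edges of $G_i$. Hence $G=G_1\cup G_2\cup G_3$
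covers at least four points. Moreover, if $y$ lies on all edges of $G_j\cup G_h$,
then a member avoiding $\{i,y\}$ has the form $\{j,h,z\}$ with $z\notin A+y$.

Suppose that $G$ has no two disjoint edges. Then it is a star with some centre
$y$. We obtain members $\{j,h,z_i\}$ with $z_i\ne y$, and $G_i=\{yz_i\}$. The $z_i$
are distinct, because $G$ covers at least four points. The six members
$\{i,y,z_i\}$ and $\{j,h,z_i\}$ are lines of a Fano plane.

Otherwise, say $ab,cd\in G_1$ are disjoint. There is no member $\{2,3,z\}$ with
$z\notin A$, so no point lies on all edges of
$G_2\cup G_3\subseteq\{ac,ad,bc,bd\}$. After relabelling, $ac,bd\in G_2$ and
$ad\in G_3$. Again $123,1ab,1cd,2ac,2bd,3ad$ are six lines of a Fano plane.

Thus $\sigma\supseteq\Pi-L$ for some $\Pi$ and $L$. A transversal of $\Pi-L$ of
size at most three is a line of $\Pi$ if it meets $L$. Otherwise it is a triple in
$Q$, since the six lines cut out the six pairs of $Q$. This gives the stated
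alternatives and the last assertion. In \eqref{eq:kappa}, $L$ is the set of points
of degree two and $\Pi-L$ is the set of members meeting $L$, which proves
uniqueness.
\end{proof}

\begin{corollary}\label{cor:seven}
If $|S|\ge8$, then $W(S)$ is a point. If $|S|=7$, then $\tH_*(W(S))$ is
concentrated in degree six, and the coefficients of the Fano planes give an
isomorphism $\tH_6(W(S))\cong\Z^{30}$.
\end{corollary}

\begin{proof}
For fixed $(\Pi,L)$, the cells \eqref{eq:kappa} span a subcomplex of the reduced
chain complex, by uniqueness. It is a shift of the augmented chain complex of a
$3$-simplex, so it is acyclic. The quotient by the direct sum of these subcomplexes
is free on the Fano planes.
\end{proof}

\subsection{Six points}

\begin{lemma}\label{lem:six}
If $|S|=6$, then the only nonzero reduced homology groups of $W(S)$ are
$\tH_6\cong\Z^{29}$ and $\tH_9\cong\Z$.
\end{lemma}

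\begin{proof}
Let $C_*$ be the chain complex spanned by all intersecting families on $S$ with
$\tau=3$. It computes the reduced homology of the wedge of $W(S)$ with six copies
of $S^9$, one for each five-subset. We show that its homology is $\Z^{29}$ in
degree six and $\Z^7$ in degree nine.

\emph{Step 1. Coordinates.} Take for $S$ the orbit of the pentagon $12345$ in
$K_5$ under the alternating group $\mathfrak A_5$. This orbit has six elements,
and the action on it is $2$-transitive. The pentagons $12345$ and $21435$ both
contain exactly the edges $12,34$, and both omit exactly the edges $13,24$.

Call a pair of disjoint edges of $K_5$ a \emph{matching}. The group is transitive
on the $15$ matchings. So each matching $\mu$ is omitted by a unique pair of
pentagons in $S$, and the common edges of this pair form another matching $\mu^+$
on the same four vertices. By equivariance, $\mu\mapsto\mu^+$ permutes the three
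matchings on each four-set cyclically. For example,
$\{13,24\}\mapsto\{12,34\}\mapsto\{14,23\}$.

For an edge $f$, let $A_f\subseteq S$ be the triple of pentagons containing $f$.
The group is transitive on pairs of adjacent edges and on pairs of disjoint edges,
so any two edges lie in a common pentagon of $S$. They do not lie in three, since
$\mu^+$ determines the pair. Hence the $A_f$ are distinct and pairwise
intersecting, and together with their complements $A_f^c$ they are all twenty
triples.

\emph{Step 2. A filtration.} Encode an intersecting family $\sigma$ on $S$ by
\[
 F=\{f:A_f\notin\sigma\},\qquad R=\{f\in F:A_f^c\notin\sigma\}.
\]
Then $\dim\sigma=9-|R|$. The triples avoiding the pair of pentagons attached to
$\mu$ are the $A_f$ with $f\in\mu$ and the $A_f^c$ with $f\in\mu^+$. So
$\tau(\sigma)=3$ exactly when $R$ belongs to
\[
 \Delta_F=\{R\subseteq F:\ \mu^+\cap F\not\subseteq R
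 \text{ for every matching }\mu\subseteq F\}.
\]
Call the graph $F$ \emph{admissible} if $\emptyset\in\Delta_F$. Deleting a member
of $\sigma$ either enlarges $F$, or fixes $F$ and enlarges $R$. Filtering $C_*$ by
$|F|$, we find that each admissible $F$ contributes $\tH^j(\Delta_F)$ to the first
page of the spectral sequence, in total degree $8-j$.

\emph{Step 3. The complexes $\Delta_F$.} We claim that $\Delta_F$ is a cone for
every admissible $F$ not listed in Table~\ref{tab:six}.

\begin{table}[ht]
\caption{The contributing graphs, with isolated vertices omitted.}\label{tab:six}
\begin{tabular}{lcccccc}
\toprule
$F$ & $\emptyset$ & pentagon in $S$ & $K_4$ & $K_{1,1,3}$ & $K_5-e$ & $K_5$\\
\midrule
number & $1$ & $6$ & $5$ & $10$ & $10$ & $1$\\
$\Delta_F\simeq$ & $\{\emptyset\}$ & $\{\emptyset\}$ & $S^2$ & $S^2$ & $S^2$ &
 $\bigvee_4S^2$\\
\bottomrule
\end{tabular}
\end{table}

An admissible graph has no induced $2K_2$ or $C_4$. It is therefore a pentagon or
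a split graph, that is, its vertices split into a clique and an independent set
\cite{FH}. The path $1234$ has its middle edge in $\{12,34\}^+$, while the path
$1324$ does not have its middle edge in $\{13,24\}^+$. So exactly the pentagons in
$S$ are admissible, and for them every edge is a nonface of $\Delta_F$.

Let $F\ne\emptyset$ be split. A pendant edge lies in no set $\mu^+$ with
$\mu\subseteq F$, so it is a cone vertex. If $F$ has no pendant edge, then sorting
by the size of a largest clique leaves eight graphs. They are $K_3$, the diamond
$K_4-e$, the fan (a path $pqrs$ joined to a vertex $z$), the graph $K_4$ on $abcd$
with a fifth vertex joined to $a$ and $b$, and the last four graphs of the table.
An induced diamond gives two nonfaces: its chord, and one of its two perfect
matchings.

For $K_3$ the complex is a simplex. For the diamond, the edges of the other
perfect matching are cone vertices. In the fan, the only set $\mu^+\cap F$ with
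$\mu\subseteq F$ that can contain $pq$ is $\{pq,rz\}$. Since $rz$ is the chord of a
diamond, $pq$ lies in no minimal nonface and is a cone vertex. In the fourth graph
the same argument applies to $cd$ and the chord $ab$.

The remaining four graphs are admissible. For $K_4$ the minimal nonfaces are three
disjoint pairs, so $\Delta_F$ is an octahedron. Each of $K_{1,1,3}$ and $K_5-e$
contains three induced diamonds, permuted by a $3$-cycle. Their chords are
nonfaces. The three matchings that they make into nonfaces are also permuted by
the $3$-cycle, and so partition the other six edges. Every matching inside a $K_4$
of $K_5-e$ contains a chord. So $\Delta_F$ is again an octahedron. Finally,
$\Delta_{K_5}=\Ind(\KG(2,1))\simeq\bigvee_4S^2$ by Barmak's theorem.

\emph{Step 4. Assembly.} The first page is free, of rank $1+6=7$ in total degree
nine and of rank $5+10+10+4=29$ in total degree six. It vanishes elsewhere, so all
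differentials are zero.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $k\ge0$, the complex $\Ind(\KG(3,k))$ is homotopy equivalent to a wedge
of $\binom{k+5}{7}+29\binom{k+6}{7}$ copies of $S^6$ and $\binom{k+6}{6}$ copies of
$S^9$. In particular, its integral homology is torsion-free.
\end{theorem}

\begin{proof}
Let $X=X^3_m$ with $m=k+6$. By Lemma~\ref{lem:wedge} and Section~\ref{sec:local},
$\tH_*(X)$ is free and concentrated in degrees six and nine, with ranks
\begin{align*}
 \beta_6&=29\tbinom{m-1}{6}+30\tbinom{m-1}{7}=\tbinom{m-1}{7}+29\tbinom m7,\\
 \beta_9&=\tbinom{m-1}{5}+\tbinom{m-1}{6}=\tbinom m6 .
\end{align*}
An intersecting family with at most four members has $\tau\le2$. So $X/U$ has no
cells of dimension one, and $X$ is simply connected. By the Hurewicz theorem, a
basis of $H_6(X)$ is represented by maps from spheres.

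For each six-set $S$, the family $\{A_f\}$ of Lemma~\ref{lem:six} has ten members,
$\tau=3$ and support $S$. By \eqref{eq:support} it is a facet of $X$. Its
coefficient is $\pm1$ in the fundamental cycle of $\Diamond_S$ and zero in that of
any other $\Diamond_{S'}$. So these $\binom m6$ spheres span a direct summand of
$H_9(X)$ of full rank, and form a basis.

We obtain a map from the stated wedge to $X$ which is an isomorphism on homology.
It is a homotopy equivalence by Whitehead's theorem \cite[Corollary~4.33]{Hatcher}.
\end{proof}

Let $\Delta$ be the simplex on $[m]$, and let $\mathcal P$ be the set of Fano
planes on seven-subsets of $[m]$. Define an affine map $\phi\colon X^3_m\to\Delta$
by sending each triple to its barycentre. The incidence matrix of a Fano plane is
nonsingular, so $\phi$ embeds each facet $\Pi\in\mathcal P$ in the $6$-simplex
$[\supp\Pi]$. Orient $\Pi$ so that this embedding preserves orientation, and put
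\[
 \delta\colon\Z^{\mathcal P}\to C_5(\Delta),\qquad \delta\Pi=\partial[\supp\Pi].
\]

\begin{theorem}\label{thm:fano}
Taking the coefficients of the Fano planes gives an isomorphism
$H_6(X^3_m)\cong\ker\delta$.
\end{theorem}

\begin{proof}
Let $Y$ be $X^3_m$ with the Fano facets removed. By Lemma~\ref{lem:classify},
every face of $Y$ has $\tau\le2$, or has at most six points in its support, or has
all its members meeting one four-set in at least two points. In each case, every
point of its image under $\phi$ has a coordinate at least $1/6$. (This is a case of
F\"uredi's bound on fractional matchings \cite{Furedi}.) Hence the seventh largest
coordinate is smaller than the largest. Subtracting it from all coordinates, taking
positive parts and normalising gives a map from $Y$ to the $5$-skeleton of
$\Delta$.

On $\partial\Pi$ this map is $\phi$ followed by radial projection from the
barycentre of $[\supp\Pi]$, which lies inside $\phi(\Pi)$. So it sends the class of
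$\partial\Pi$ to $\delta\Pi$. If a cycle has Fano coefficients $z_\Pi$, then
$\sum z_\Pi\partial\Pi$ bounds in $Y$, and therefore $\sum z_\Pi\delta\Pi=0$. Thus
the coefficient map takes values in $\ker\delta$.

Let $\Pi,\Pi'$ have the same support and no common line. Each line of one is
disjoint from exactly one line of the other, so $\Pi\cup\Pi'$ spans the boundary of
a $7$-dimensional cross-polytope. A third Fano plane in this union would share four
lines with $\Pi$ or $\Pi'$, which is impossible. By the previous paragraph, this
sphere has coefficient vector $\pm(\Pi-\Pi')$. Since the graph of such pairs is
connected, every element of $\ker\delta$ supported on one seven-set is in the
image.

Now take any element of $\ker\delta$. By Lemma~\ref{lem:wedge} and
Corollary~\ref{cor:seven}, some cycle has the same coefficients on all planes
whose support avoids $m$. Subtract it. The $6$-simplices containing $m$ have
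linearly independent boundaries, so the remainder is a sum of elements of
$\ker\delta$ each supported on one seven-set. Hence the coefficient map is onto.
Both groups are free of rank $30\binom m7-\binom{m-1}{6}$, so it is an isomorphism.
\end{proof}

This gives a basis of $H_6(X^3_m)$. Fix a plane $\Pi_S$ on each seven-set $S\ni m$,
and take the $29$ differences $\Pi-\Pi_S$ with $\Pi\ne\Pi_S$ supported on $S$. In
addition, for each plane $\Pi$ whose support $T$ avoids $m$, take
$\Pi+\sum_{i\in T}\pm\Pi_{T-i+m}$, with the signs given by $\partial[T+m]$.

\section{The top homology}\label{sec:top}

In this section $n\ge3$, $m>2n$ and $X=X^n_m$. Recall that $d=\binom{2n-1}{n}$.

\subsection{Bases}
Let $w_1,\dots,w_m\in F^{2n-1}$ be vectors whose coordinates are independent
indeterminates generating the field $F$ over $\Q$. With further indeterminates
$\ell_y$ and a new basis vector $e$, put $u_y=w_y+\ell_ye$. These vectors lie in a
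space $E$ of dimension $2n$ over $F(\ell)$. For a set $A$, let $w_A$ and $u_A$ be
the corresponding wedge products.

The wedge product is a nondegenerate symmetric or alternating form on the
$2d$-dimensional space $\bigwedge^nE$. Write $\langle A,B\rangle$ for its value on
$u_A,u_B$. It is zero if $A$ meets $B$, and otherwise
\begin{equation}\label{eq:bracket}
 \langle A,B\rangle=\sum_{y\in A\cup B}\pm\det(w_{(A\cup B)-y})\,\ell_y .
\end{equation}
This is a linear form over $F$ involving exactly the variables $\ell_y$ with
$y\in A\cup B$. Every face of $X$ spans a totally isotropic subspace. The subspace
$I=e\wedge\bigwedge^{n-1}E$ is also totally isotropic, and $u_A-w_A\in I$.

Call a face $\rho$ \emph{free} if the $w_A$ with $A\in\rho$ are linearly
independent. A \emph{base} is a free face with $d$ members.

\begin{lemma}\label{lem:free}
If $\rho$ is free and $C\notin\rho$ is an $n$-set, then the $u_A$ with
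$A\in\rho+C$ are linearly independent. In particular, every base is a facet.
\end{lemma}

\begin{proof}
Reducing modulo $I$ shows that the $u_A$ with $A\in\rho$ are independent, and that
any relation $u_C=\sum_{A\in\rho}c_Au_A$ has coefficients in $F$. For $y\notin C$,
the coefficient of $\ell_y$ gives $\sum_{A\ni y}\pm c_Aw_{A-y}=0$. Wedging with
$w_y$ gives $\sum_{A\ni y}c_Aw_A=0$. Thus $c_A=0$ unless $A\subseteq C$, a
contradiction. The last assertion holds because a totally isotropic subspace has
dimension at most $d$.
\end{proof}

The first part of the next lemma is due to Lew \cite{Lew}. We reprove it because
we need a version for links.

\begin{lemma}\label{lem:detect}
We have $\tH_i(X)=0$ for $i\ge d$. If a $(d-1)$-cycle $z$ is not a boundary, then
some base occurs in $z$.
\end{lemma}

\begin{proof}
For a vertex $C$ of a complex $K$ we use the exact sequence
\begin{equation}\label{eq:linkdel}
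 \tH_i(\lk_KC)\to\tH_i(K\setminus C)\to\tH_i(K)\to\tH_{i-1}(\lk_KC).
\end{equation}
Let $\rho$ be a face whose vectors $u_A$ are independent, and let $K$ be a full
subcomplex of $\lk\rho$. We claim that $\tH_i(K)=0$ for $i\ge d-|\rho|$. This is
clear if $K$ has no vertex. Otherwise pick a vertex $C$. If $u_C$ is in the span of
$\rho$, then $C$ is a cone vertex of $K$. If not, use \eqref{eq:linkdel} and
induction on the number of vertices, applied to $\rho$ and $\rho+C$. The case
$\rho=\emptyset$ is the first assertion.

Adding vertices one at a time, we deduce from this claim, Lemma~\ref{lem:free} and
\eqref{eq:linkdel} that
\begin{equation}\label{eq:inject}
 \tH_{d-1-|\rho|}(K)\to\tH_{d-1-|\rho|}(\lk\rho)
 \quad\text{is injective if $\rho$ is free.}
\end{equation}

The faces of $z$ containing $\rho$ give a cycle $z_\rho$ in $\lk\rho$. Choose a
maximal free $\rho$ with $[z_\rho]\ne0$, and suppose that $|\rho|<d$. Assume that
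$[z_\rho]$ comes from a class on a full subcomplex $K$, and let $C$ be a vertex of
$K$ with $\rho+C$ free. The image of this class in the homology of $\lk_KC$ maps to
$\pm[z_{\rho+C}]=0$, so it vanishes by \eqref{eq:inject}. Thus $[z_\rho]$ comes from
$K\setminus C$.

Repeating this, we reach a subcomplex $K$ in which every vertex $C$ satisfies
$u_C\in I+\operatorname{span}\{u_A:A\in\rho\}$. As these $u_C$ are orthogonal to
$\rho$ and $I$ is totally isotropic, they are pairwise orthogonal. So $K$ is a
possibly empty simplex, which contradicts $[z_\rho]\neq0$. Hence $\rho$ is a base,
and it occurs in $z$.
\end{proof}

\subsection{Partners}
Fix a $(d-1)$-cycle $z$ and a base $\sigma$ occurring in it. A \emph{partner} of
$A\in\sigma$ is an $n$-set which avoids $A$ and meets all other members. Since
$\sigma$ is a facet and $\partial z=0$, every member has a partner.

For any $n$-set $C$, write $w_C=\sum_{A\in\sigma}c(C,A)w_A$ with $c(C,A)\in F$. The
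vectors $u_C-\sum c(C,A)u_A$ lie in $I$, so they are pairwise orthogonal. This says
that
\begin{equation}\label{eq:pair}
 \langle C,C'\rangle=\sum_{A\in\sigma}c(C,A)\langle A,C'\rangle
 +\sum_{A\in\sigma}c(C',A)\langle C,A\rangle .
\end{equation}
In particular, for partners $B,B'$ of distinct members $A,A'$,
\begin{equation}\label{eq:three}
 \langle B,B'\rangle=c(B,A')\langle A',B'\rangle+c(B',A)\langle B,A\rangle .
\end{equation}
If just one of the two coefficients were nonzero, \eqref{eq:bracket} would give
$B=A'$ or $B'=A$, which is impossible. So both vanish or neither does, regardless
of the choice of partners. In the second case we call $A$ and $A'$ \emph{coupled}.
By \eqref{eq:three}, members with disjoint partners are coupled.

Call $A\in\sigma$ \emph{loose} if there is an $(n-1)$-set $T$ disjoint from $A$
such that $T+y\in\sigma$ for all $y\in A$. Then $A\cup T$ is the \emph{core} of $A$.
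The other members are \emph{tight}.

\begin{lemma}\label{lem:partners}
Let $A\in\sigma$.
\begin{enumerate}
\item[(a)] Let $C$ be an $n$-set avoiding $A$. Suppose that $A'\in\sigma$ meets $C$
and is coupled to $A$, but to no other member avoided by $C$. Then
$A'\subseteq A\cup C$. In particular, if $B$ is a partner of $A$, then all members
coupled to $A$ lie in $A\cup B$.
\item[(b)] Let $A,A'$ be coupled, with partners $B,B'$. If $S=A\cup B$ and
$S'=A'\cup B'$ differ, then $S\cap S'=A\cup A'$, and this set has $2n-1$ points.
\item[(c)] If $A$ is loose with core $A\cup T$, then the members coupled to it are
the sets $T+y$ with $y\in A$, and its partners are the sets $T+x$ with
$x\notin A\cup T$.
\item[(d)] If $A$ is tight, then it has only one partner.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a partner $B'$ of $A'$, equation \eqref{eq:pair} reads
\[
 \langle C,B'\rangle=c(C,A')\langle A',B'\rangle+c(B',A)\langle C,A\rangle,
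 \qquad c(B',A)\ne0 .
\]
If $y\in A'\setminus(A\cup C)$, then $\ell_y$ appears only in $\langle A',B'\rangle$.
Hence $c(C,A')=0$, and so $B'=A$, a contradiction.

(b) The right side of \eqref{eq:three} is nonzero, so $B\cap B'=\emptyset$. With
(a), this gives $S\cap S'=A\cup A'$. The variables indexed by $A\cap A'$ must cancel
on the right side of \eqref{eq:three}. Two such indices $y,y'$ would give
\[
 \det(w_{S-y})\det(w_{S'-y'})=\pm\det(w_{S-y'})\det(w_{S'-y}).
\]
This is false, since the maximal minors of a generic matrix are irreducible and
pairwise nonproportional. So $|A\cap A'|=1$.

(c) A member avoiding $T$ must contain $A$. So each $T+x$ with $x\notin A\cup T$
is a partner. Expanding $w_x$ in the basis indexed by $A\cup T$ gives
\begin{equation}\label{eq:sunflower}
 w_{T+x}=\sum_{y\in A}\alpha_yw_{T+y},\qquad\text{all }\alpha_y\ne0 .
\end{equation}
This identifies the coupled members. By (a), every partner contains $T$.

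(d) Suppose that $A$ has two partners $B,B''$. Some member is coupled to $A$, as
$w_B$ is not a multiple of $w_A$. For any such member $A'$, part (b) applies with
$B$ or with $B''$, so $|A\cup A'|=2n-1$. By (a), $A\cup A'$ equals
$S_0=(A\cup B)\cap(A\cup B'')$. So $B=T+x$ with $T=S_0\setminus A$, and the
expansion of $w_B$ in $\sigma$ uses only subsets of $S_0$. The vectors indexed by
$\binom{S_0}{n}$ are independent, so this expansion is \eqref{eq:sunflower}. Thus
$A$ is loose.
\end{proof}

The union of a tight member and its partner is called its \emph{hull}. By (a) and
(c), coupled loose members have the same core, and the core of a loose member lies
in the hull of each tight member coupled to it.

\begin{lemma}\label{lem:hull}
In a base occurring in $z$, two tight members joined by a path of coupled members
have the same hull.
\end{lemma}

\begin{proof}
Choose a counterexample, consisting of a base $\sigma$ and a path $A_0,\dots,A_r$,
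with $r$ least. Then $A_1,\dots,A_{r-1}$ are loose. By Lemma~\ref{lem:partners},
there is a $(2n-1)$-set $S_0$ with $A_i\cup A_{i+1}=S_0$ for all $i$. Put
$T_i=S_0\setminus A_i$, so that consecutive $T_i$ are disjoint. The partners of
$A_0$ and $A_r$ are $T_0+x$ and $T_r+x'$, with $x\ne x'$ outside $S_0$.

\emph{Step 1. A forced exchange.} The expansion of $w_{T_0+x}$ involves $A_1$ and
uses only members inside $S_0+x$. Wedge it with $w_x$. The nonzero vectors
$w_{A_0+x}$ and $w_{A_1+x}$ are not proportional, because $n\ge3$. So a third member
of $\sigma$ lies in $S_0$. Consequently no vertex of $\lk(\sigma-A_0-A_1)$ avoids
both $A_0$ and $A_1$, and every vertex of this link is $A_0$, $A_1$ or a partner of
one of them.

Since $\partial z=0$, the face $\sigma-A_0+(T_0+x)$ occurs in $z$. So does a face
obtained from it by replacing $A_1$. The new member must be a partner of $A_1$
meeting $T_0+x$, so it is $T_1+x$. Thus $r\ge2$, and
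\[
 \sigma'=\sigma-A_0-A_1+(T_0+x)+(T_1+x)
\]
occurs in $z$. It is a base: the expansion of $w_{T_0+x}$ involves $A_1$, while by
\eqref{eq:sunflower} that of $w_{T_1+x}$ involves $A_0$ but not $A_1$.

\emph{Step 2. The case $r\ge3$.} For $i\ge3$, the set $T_i$ meets $T_0$ and $T_1$.
Otherwise $A_i$ and one of $A_0,A_1$ would have disjoint partners, giving a shorter
path. For $i\ge2$, a set $T_i+y$ with $y\notin S_0$ is a partner of $A_i$ in
$\sigma'$ exactly when it is one in $\sigma$ and meets $T_0+x$ and $T_1+x$.

So in $\sigma'$, the set $T_i+x$ is a partner of $A_i$ for $2\le i<r$, and $T_i+x'$
is one for $3\le i\le r$. However, $T_2+x'$ and $T_r+x$ are not partners. Hence
$A_2,\dots,A_r$ is a path of coupled members of $\sigma'$. Its ends are tight, since
by Lemma~\ref{lem:partners}(c) a loose end would have core $S_0$. Their hulls
differ, contradicting the choice of $r$.

\emph{Step 3. The case $r=2$.} Write $A_2=T_1+y$, so that $A_1=T_2+y$. Let $C$ be a
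partner of $A_2$ in $\sigma'$. It meets $T_1+x$, so it is not $T_2+x'$. Hence it
avoids $A_0$ or $A_1$. It cannot avoid $A_1\cup A_2=S_0$, which contains at least
$n-2\ge1$ members of $\sigma'$ other than $A_2$. Thus the members of $\sigma$
avoided by $C$ are exactly $A_0$ and $A_2$.

Let $A'\ne A_1$ be coupled to $A_0$ in $\sigma$. By minimality, $A'\ne A_2$. Also,
$A'$ is not coupled to $A_2$. If it were and it were tight, we would have a shorter
counterexample. If it were and it were loose, its core would be $S_0$ and
$S_0\setminus A'=A_0\cap A_2=T_1$, giving $A'=A_1$. By
Lemma~\ref{lem:partners}(a), $A'\subseteq A_0\cup C$, so $y\notin A'$.

Thus, for some $c\ne0$, the vector $w_{T_0+x}-cw_{A_1}$ is a combination of members
of $\sigma$ contained in $S_0+x-y$. Expand it in the basis indexed by the
$n$-subsets of $S_0+x-y$. The first term involves only sets containing $x$, and the
second involves $T_2+t$ for every $t\in T_1$. So all these sets are members, as is
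$T_2+y$. This makes $A_2$ loose, a contradiction.
\end{proof}

\begin{lemma}\label{lem:small}
The support of a base occurring in $z$ has at most $2n$ points.
\end{lemma}

\begin{proof}
Let $J\subseteq\sigma$ be a connected component of the coupling relation. There is
a $2n$-set $S$ such that each $A\in J$ lies in $S$ and has $S\setminus A$ as a
partner. Indeed, by Lemma~\ref{lem:hull} we may take the common hull of the tight
members of $J$; if there are none, take any $2n$-set containing the common core.
Let $M$ consist of the members of $J$ and their complements in $S$.

Let $N$ be the kernel of the map $\bigwedge^nF^S\to\bigwedge^nF^{2n-1}$ given by the
$w_y$. It equals $\lambda\wedge\bigwedge^{n-1}F^S$, where $\lambda$ is the linear
relation among the $w_y$ with $y\in S$. So $N$ is totally isotropic for the wedge
product. The coordinate subspace indexed by $M$ is nondegenerate of dimension
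$2|J|$, and is orthogonal to the other coordinates. The expansions of the
$w_{S\setminus A}$ with $A\in J$ give $|J|$ independent elements of $N$ in this
subspace. They span a maximal isotropic subspace of it. Therefore the $M$-part of
any element of $N$ again belongs to $N$.

For an $(n-1)$-set $T\subseteq S$, the $n+1$ vectors $w_{T+y}$ with
$y\in S\setminus T$ form a minimal dependent set. So $M$ contains all or none of the
sets $T+y$. Any two $n$-subsets of $S$ are joined by single exchanges, so
$M=\binom Sn$. Hence $|J|=d$ and $J=\sigma$.
\end{proof}

\subsection{The rank}

\begin{theorem}\label{thm:top}
Let $n\ge3$, $k\ge0$ and $d=\frac12\binom{2n}{n}$. Then
$\tH_{d-1}(\Ind(\KG(n,k));\Z)$ is free of rank $\binom{2n+k}{2n}$, with a basis
given by the spheres $\Diamond_S$. All higher homology groups vanish.
\end{theorem}

\begin{proof}
The case $k=0$ is clear, so let $m>2n$. Vanishing is Lemma~\ref{lem:detect}.

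\emph{Step 1. Switching.} Let $P,P'$ be disjoint $(n-1)$-sets and
$y\notin P\cup P'$. Suppose that a base $\sigma$ contains $P+t$ for all $t\in P'+y$,
and $P'+t$ for all $t\in P+y$. For $y'\notin P\cup P'$, let $\sigma^{y'}$ be obtained
by replacing $P+y,P'+y$ with $P+y',P'+y'$. By \eqref{eq:sunflower} it is again a
base; we call it a \emph{switch} of $\sigma$.

The vertices of the link of $\sigma-(P+y)-(P'+y)$ are the sets $P+y'$ and $P'+y'$,
by Lemma~\ref{lem:partners}(c). Here no vertex avoids both removed members, since it
would then avoid $P+t$ for $t\in P'$. So the link consists of two simplices joined
by the edges $\{P+y',P'+y'\}$. A cycle using one of these edges uses another. Hence,
if $\sigma$ occurs in a cycle, then so does some $\sigma^{y'}$ with $y'\ne y$.

\emph{Step 2. Faces on a $2n$-set.} Let $|S|=2n$, $x=\max S$ and $S_0=S-x$. Let
$\Gamma$ be the disjointness graph on $\binom{S_0}{n-1}$, which is connected. The
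facets of $\Diamond_S$ are
\[
 \sigma_\cT=\{T+x:T\in\cT\}\cup\{S_0\setminus T:T\notin\cT\},
 \qquad \cT\subseteq V(\Gamma).
\]
Call $\cT$ \emph{good} if $\tau(\sigma_\cT)=n$. Testing the $(n-1)$-subsets of $S$
shows that this means two things: $\cT$ induces no isolated vertex, and $\cT$ does
not contain all $n+1$ vertices that contain a given $(n-2)$-set.

If $\cT$ and $\cT-T$ are both good, then their common face has $\tau=n$, since an
$(n-1)$-subset of $S$ meets one of any two complementary $n$-sets. By
\eqref{eq:support}, the link of this face has just two vertices. So $\sigma_\cT$ and
$\sigma_{\cT-T}$ have the same support, and the same coefficient up to sign in any
cycle. Edges and three-vertex paths of $\Gamma$ are good. Thus the facets
$\sigma_\cT$ with $\cT$ a single edge all have the same coefficient up to sign. Fix
one of them and call it $\rho_S$; its support is $S$.

If $\cT$ is an induced matching, then $\sigma_\cT$ arises from the base
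$\binom{S_0}{n}$ by one switch for each edge. So it is a base.

\emph{Step 3. Some $\rho_S$ occurs in every nonbounding cycle $z$.} By
Lemmas~\ref{lem:detect} and~\ref{lem:small}, a base on at most $2n$ points occurs in
$z$. If its support has $2n-1$ points, it consists of all $n$-subsets of the
support, and Step~1 gives an occurring base on $2n$ points. So we may assume that
the support is a $2n$-set $S$. A facet of $X$ whose support is not all of $[m]$ has
$\tau=n$. We may therefore choose a smallest good $\cT$ such that $\sigma_\cT$ has
support $S$ and occurs in $z$.

By Step~2, deleting any vertex of $\cT$ creates an isolated vertex. So every vertex
of $\cT$ has a neighbour of degree one, and $\cT$ is an induced matching. Suppose it
has at least two edges, and let $\{P,P'\}$ be one. By Step~1, a switch of this edge
from $x$ to some $y'\ne x$ occurs in $z$. Its support is $S\cup\{y'\}$, so $y'\in S$
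by Lemma~\ref{lem:small}. Then this switch is $\sigma_{\cT-P-P'}$, contrary to
minimality. Hence $\cT$ is a single edge, and $\rho_S$ occurs in $z$.

\emph{Step 4. Conclusion.} The $\rho_S$ are facets of $X$, so their coefficients
define a homomorphism $\tH_{d-1}(X)\to\Z^{\binom{m}{2n}}$. It is injective by
Step~3. It sends the classes of the $\Diamond_S$ to the standard basis, up to sign.
\end{proof}

\section{Large uniformity}\label{sec:large}

The face $\sigma$ in the next proof is a variant of a construction of Erd\H os and
Lov\'asz \cite{EL} (see also \cite{Tuza}), in which each partition of a $(2n-2)$-set
into halves receives a new point. We also use the known fact that independence
complexes of bipartite graphs realise all suspensions \cite{NR,Barmak}.

\begin{theorem}\label{thm:universal}
Let $K$ be a nonempty finite simplicial complex. For all sufficiently large $n$ and
all $k\ge n-3$, the suspension $\Sigma^NK$, with $N=\binom{2n-2}{n-1}+n+1$, is a
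homotopy retract of $\Ind(\KG(n,k))$.
\end{theorem}

\begin{proof}
Since $X^n_m$ is a retract of $X^n_{m+1}$, we may take $k=n-3$, so that $m=3n-3$.

\emph{Step 1. Encoding $K$.} Put $s=\dim K+3$ and take new points $v_1,v_2$. For each
facet $G$ of $K$ and $i=1,2$, enlarge $G+v_i$ to an $s$-set by adding private points,
used nowhere else. At least one such point is added. Let $\cZ$ be the resulting
family, and let $V$ be its support. The complex generated by $\cZ$ collapses to
$\Sigma K$.

If a set $Z$ contains no member of $\cZ$, then $V\cup Z$ has a bipartition which has
$Z$ on one side and splits every member of $\cZ$. Indeed, take one side to be $Z$
together with one private point of each member disjoint from $Z$.

\emph{Step 2. A colouring.} For large $n$, partition $[m]$ into three $(n-1)$-sets
$V',O,Y$ with $V\subseteq V'$. Put $S=V'\cup O$, and fix $Y_0\subseteq Y$ of size
$n-s$. A \emph{halving} is an unordered partition of $S$ into two $(n-1)$-sets. A
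set $Z\subseteq S$ \emph{sees} a halving, and its colour, if $Z$ lies in one half. We
claim that there is a colouring $c$ of the halvings by $Y$ such that:
\begin{enumerate}
\item[(i)] each member of $\cZ$ sees exactly the colours in $Y_0$;
\item[(ii)] each nonempty $Z\notin\cZ$ with $|Z|\le s$ sees all colours;
\item[(iii)] each $Z$ with $s<|Z|\le n-2$ sees more than $n-|Z|$ colours.
\end{enumerate}
Colour the halvings independently and uniformly, from $Y_0$ if a member of $\cZ$
sees the halving and from $Y$ otherwise.

A set of size $n-2$ or $n-3$ sees at least $n$ halvings. So it sees at most three
colours with probability at most $n^3(3/(n-s))^n$. A set with $s\le|Z|\le n-4$ sees
at least $\binom{n+2}{3}$ halvings, so it misses a colour of $Y_0$ with probability
at most $n\exp(-n^2/6)$. By Step~1, for large $n$ a set as in (ii) sees at least
$n^3$ halvings coloured from all of $Y$. So it misses a colour with probability at
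most $n\exp(-n^2)$. All three bounds are $o(4^{-n})$, and there are fewer than $4^n$
sets $Z$. The claim follows.

\emph{Step 3. A face and its link.} Consider the intersecting family
\[
 \sigma=\{B+c(\pi):\pi\text{ a halving},\ B\in\pi\}\cup\{Y+o:o\in O\},
\]
which has $N-2$ members. Let $C$ be a vertex of its link and put $Z=C\cap S$. Then
$Z\ne\emptyset$. If $|Z|<n$, then $C$ contains every colour seen by $Z$, and
$|Z|=n-1$ would make $C$ a member. If $|Z|=n$, then $C\supseteq O$. By (i)--(iii),
the vertices of $\lk\sigma$ are therefore exactly
\[
 O+v\quad(v\in V'),\qquad Y+v\quad(v\in V'),\qquad Z\cup Y_0\quad(Z\in\cZ).
\]
Let $L$ be the full subcomplex on the sets $O+v$ with $v\in V$ and the sets
$Z\cup Y_0$. It is the union of the simplex on the first kind of vertices and the
star cluster of the simplex on the second kind. These two contractible subcomplexes
intersect in a copy of the complex generated by $\cZ$. Hence $L\simeq\Sigma^2K$.

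Put $\bar v=v$ for $v\in V$ and $\bar v=v_1$ for $v\in V'\setminus V$. For each
$v\in V$ choose a member $Z_v\in\cZ$ containing $v$. The assignments
$O+v\mapsto O+\bar v$ and $Y+v\mapsto Z_{\bar v}\cup Y_0$, together with the identity
on the sets $Z\cup Y_0$, define a simplicial retraction $\lk\sigma\to L$.

\emph{Step 4. A cross-polytope.} For each halving $\pi$ choose
$c'(\pi)\in Y_0\setminus\{c(\pi)\}$. Pair the member $B+c(\pi)$ with
$(S\setminus B)+c'(\pi)$, and pair $Y+o$ with $O-o+v_1+v_2$. Each new set avoids its
own member of $\sigma$. It meets all other members, all other new sets and all
vertices of $L$. To check this, note that two halves meet unless they are
complementary, that every $n$-subset of $S$ meets every half, and that every member
of $\cZ$ contains $v_1$ or $v_2$.

So $X^n_m$ contains a join $\Diamond*L$, where $\Diamond\cong S^{N-3}$ is the
boundary of a cross-polytope with facet $\sigma$. Collapse all faces of $X^n_m$ not
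containing $\sigma$, and then apply the retraction of Step~3. This gives a map
\[
 X^n_m\longrightarrow(\sigma*\lk\sigma)/(\partial\sigma*\lk\sigma)
 \longrightarrow(\sigma*L)/(\partial\sigma*L).
\]
On $\Diamond*L$ it collapses the join of $L$ with the ball obtained by deleting the
facet $\sigma$ from $\Diamond$. That join is contractible, so the restriction is a
homotopy equivalence. Thus $\Diamond*L\simeq\Sigma^NK$ is a homotopy retract of
$X^n_m$.
\end{proof}

Taking for $K$ a Moore space gives the following.

\begin{corollary}
Every finite abelian group is a direct summand of a homology group of
$\Ind(\KG(n,k))$ for all sufficiently large $n$ and all $k\ge n-3$. In particular,
for all large $n$ and all $k\ge n-3$ this complex is not homotopy equivalent to a
wedge of spheres.
\end{corollary}

\section{Open questions}\label{sec:questions}

The complexes are wedges of spheres for $n\le3$, and in general they are not for
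large $n$. Our arguments leave the small values $n\ge4$ undecided.

\begin{question}[The threshold]
What is the least $n$ for which some $\Ind(\KG(n,k))$ has torsion in its homology?
Is it $4$?
\end{question}

For triples, the two degrees just below the top carry no homology.

\begin{question}[Below the top degree]
For $n\ge4$, what is the largest $i<\frac12\binom{2n}{n}-1$ such that
$\tH_i(\Ind(\KG(n,k)))\ne0$ for some $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Barmak}
J.~A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math.
\textbf{241} (2013), 33--57.

\bibitem{Conwell}
G.~M. Conwell, \emph{The 3-space $PG(3,2)$ and its group}, Ann. of Math. (2)
\textbf{11} (1910), 60--76.

\bibitem{EL}
P.~Erd\H os and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs
and some related questions}, Infinite and Finite Sets, North-Holland, 1975,
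609--627.

\bibitem{Feng}
Z.~Feng, \emph{The rational homology of independence complexes of Kneser graphs on
triples}, arXiv:2610.17394, 2026.

\bibitem{FW}
Z.~Feng and G.~Wang, \emph{Exploring homological properties of independent complexes
of Kneser graphs}, arXiv:2404.10566, 2024.

\bibitem{FH}
S.~F\"oldes and P.~L. Hammer, \emph{Split graphs}, Congr. Numer. \textbf{19} (1977),
311--315.

\bibitem{Frankl}
P.~Frankl, \emph{An extremal problem for two families of sets}, European J. Combin.
\textbf{3} (1982), 125--127.

\bibitem{Furedi}
Z.~F\"uredi, \emph{Maximum degree and fractional matchings in uniform hypergraphs},
Combinatorica \textbf{1} (1981), 155--162.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Jonsson}
J.~Jonsson, \emph{Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928,
Springer, 2008.

\bibitem{Kalai}
G.~Kalai, \emph{Intersection patterns of convex sets}, Israel J. Math. \textbf{48}
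(1984), 161--174.

\bibitem{Lew}
A.~Lew, \emph{Collapsibility of simplicial complexes of hypergraphs}, Electron. J.
Combin. \textbf{26} (2019); arXiv:1810.11802.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial Surveys,
Academic Press, 1977, 45--86.

\bibitem{NR}
U.~Nagel and V.~Reiner, \emph{Betti numbers of monomial ideals and shifted skew
shapes}, Electron. J. Combin. \textbf{16} (2009), no.~2, R3.

\bibitem{PR}
J.~Polcyn and A.~Ruci\'nski, \emph{A hierarchy of maximal intersecting triple
systems}, Opuscula Math. \textbf{37} (2017), 597--608.

\bibitem{Tuza}
Zs.~Tuza, \emph{Critical hypergraphs and intersecting set-pair systems}, J. Combin.
Theory Ser. B \textbf{39} (1985), 134--145.

\end{thebibliography}

\end{document}
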